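\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{The stability of the higher topological complexity of real projective
spaces: a short proof by rounding exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher topological complexity $\TC_s(\RP^m)$ lies between the mod~2
zero-divisor cup-length and $sm$. Cadavid-Aguilar, Gonz\'alez and
Guzm\'an-S\'aenz proved that these bounds differ by exactly $2^e-1$ once $s$
reaches an explicit number $r(m)$, where $2^e$ is the largest power of $2$
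dividing $m+1$. We give a short proof. Its main step is to round the exponents
in a product of zero-divisors down to multiples of a power of $2$ and count
degrees. Together with a greedy choice of binary digits, the same step yields
Davis's formula for the cup-length for every $s$.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: 55M30, 13A35, 57R42.

\noindent{\it Keywords and phrases}: Higher topological complexity,
zero-divisor cup-length, real projective space, Frobenius power.

\tableofcontents

\section{Introduction and motivation}\label{secintro}
Farber's topological complexity \cite{Far} counts the continuous rules needed to
plan a motion between any two points of a space. Rudyak's invariant $\TC_s$
\cite{Rud} does the same for motions through $s$ prescribed points. Real
projective spaces are a hard test case: by a theorem of Farber, Tabachnikov and
Yuzvinsky \cite{FTY}, $\TC_2(\RP^m)$ is the Euclidean immersion dimension of
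$\RP^m$ for $m\neq1,3,7$.

\medskip
For larger $s$, ordinary cohomology says much more. The standard bounds
$\zcl_s(\RP^m)\leq\TC_s(\RP^m)\leq sm$ leave a gap
\[
G_s(m)=sm-\zcl_s(\RP^m).
\]
Let $2^e$ be the largest power of $2$ dividing $m+1$. Gonz\'alez, Guti\'errez
and Lara \cite{GGL} showed that $G_s(m)\leq2^e-1$ for large $s$, and conjectured
equality. Cadavid-Aguilar, Gonz\'alez and Guzm\'an-S\'aenz
\cite[Theorems~3.3 and~3.5]{CGG} proved the conjecture and improved the range
of $s$. They defined a number $r(m)$ from the binary expansion of $m$, and their
main result is
\begin{equation}\label{main}
G_s(m)=2^e-1\quad\text{for all }s\geq r(m).
\end{equation}
In this range, (\ref{main}) determines $\TC_s(\RP^m)$ exactly for even $m$, and
to within one for $m\equiv1\bmod4$. The two papers were published together as
\cite{CGGGL}. Davis \cite{Dav} later computed $G_s(m)$ for all $s$. His formula
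is used in recent work of Gonz\'alez and Jauhari on symmetric products of
surfaces \cite{GJ}.

\medskip
The purpose of this note is to simplify the proofs of these results. To bound
$G_s(m)$ from above, one exhibits a single non-zero product of zero-divisors.
For this we keep the binomial coefficient computation of \cite{GGL,CGG}. The
difficulty lies in the opposite bound, where \emph{every} longer product must be
shown to vanish. In \cite{CGG} this is done by contradiction: the exponents are
normalized, each factor is shown to be divisible by a power of a distinguished
variable, and the factors are sorted into ranges and counted. In \cite{Dav} it is
done by solving a subset-sum problem recursively, and then comparing arbitrary
monomials with extremal ones by a perturbation inequality.

\medskip
We replace both arguments by one degree count (Theorem~\ref{rounding}), which
has no cases, no induction and no binomial coefficients. The device behind it is
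the pigeonhole comparison of ordinary and Frobenius powers of an ideal, well
known in commutative algebra; see for instance \cite[Remark~1.2]{MTW} and
\cite[Lemma~5.2.1]{Mur}. The identity $(x+y)^{2^e}=x^{2^e}+y^{2^e}$ is also used
in \cite{CGG}, one factor at a time. The saving here comes from applying it to
the whole product and bounding the exponents of all the variables at once.

\medskip
Section~\ref{secprelim} fixes the notation, and Section~\ref{seccohomology}
contains the whole proof of (\ref{main}). The last two sections are supplements:
Section~\ref{secbinary} obtains Davis's formula from the same estimates, and
Section~\ref{secexample} works out an example.

\section{Preliminaries}\label{secprelim}
Throughout, $m\geq1$ and $s\geq2$ are integers, cohomology has coefficients in
$\mathbb{Z}_2$, and $1$ counts as a power of $2$. For a path-connected space
$X$, $\TC_s(X)$ is the least $n$ such that $X^s$ is covered by $n+1$ open sets,
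over each of which the fibration
\[
X^{[0,1]}\to X^s,\qquad
\gamma\mapsto\bigl(\gamma(0),\gamma(\tfrac1{s-1}),\ldots,\gamma(1)\bigr),
\]
has a continuous section. Let $I$ be the kernel of the map
$\Delta^*\colon H^*(X^s)\to H^*(X)$ induced by the diagonal. The
\emph{zero-divisor cup-length} $\zcl_s(X)$ is the largest $N$ with $I^N\neq0$.
The following general fact serves only to pass from $\zcl_s$ to $\TC_s$.

\begin{proposition}[{\cite[Theorem~3.9]{BGRT}}]\label{bounds}
A connected finite CW complex $X$ satisfies
$\zcl_s(X)\leq\TC_s(X)\leq s\dim X$.
\end{proposition}

For $X=\RP^m$ we have
\[
H^*(X^s)=\mathbb{Z}_2[x_1,\ldots,x_s]/(x_1^{m+1},\ldots,x_s^{m+1}),
\qquad\deg x_i=1,
\]
and $\Delta^*$ is the quotient map onto $\mathbb{Z}_2[x]/(x^{m+1})$ that
identifies all the variables. So $I$ is generated by the classes $x_1+x_j$, and
$\zcl_s(\RP^m)$ is the largest degree of a non-zero product
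\begin{equation}\label{product}
P=(x_1+x_2)^{a_2}\cdots(x_1+x_s)^{a_s}.
\end{equation}

Call an integer $d\geq0$ \emph{admissible} if $\binom{m+d}{d}$ is odd. By
Lucas's theorem, this means that no power of $2$ occurs in the binary expansions
of both $m$ and $d$.

\section{Cohomology bounds}\label{seccohomology}
We begin with the estimate on which everything rests.

\begin{theo}\label{rounding}
For every power of two $q$,
\[
\zcl_s(\RP^m)\leq sq\lfloor m/q\rfloor+(s-1)(q-1).
\]
\end{theo}

\begin{proof}
Take a non-zero product (\ref{product}) and round each of its $s-1$ exponents
down to a multiple of $q$. This lowers the degree by at most $(s-1)(q-1)$, and
leaves
\[
\prod_{j=2}^s(x_1^q+x_j^q)^{\lfloor a_j/q\rfloor},
\]
which is non-zero because it divides $P$. In a non-zero monomial of this
product, each of the $s$ exponents is a multiple of $q$ not exceeding $m$. So
its degree is at most $sq\lfloor m/q\rfloor$.
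\end{proof}

As in the introduction, let $2^e$ be the largest power of $2$ dividing $m+1$.
Then $m\equiv2^e-1\bmod2^{e+1}$, so $2^e$ is admissible. Let $2^k$ be the least
power of $2$ greater than $m$. Here is \cite[Definition~3.4]{CGG}, put into
words.

\begin{definition}\label{defr}
Suppose that $m+1$ is not a power of $2$. Start with the amount $m+1-2^e$, and
run downwards through the multiples of $2^e$ from $2^k-m-1$ to $2^e$. Subtract
each admissible one as many times as possible without making the amount
negative. Then $r(m)$ is one more than the total number of subtractions. In the
remaining case $m+1=2^e$, we put $r(m)=2$.
\end{definition}

The amount is always a multiple of $2^e$, and the last number tried is the
admissible number $2^e$. So the process ends at zero, and
\begin{equation}\label{sum}
m+1-2^e\ \text{ is a sum of $r(m)-1$ admissible numbers.}
\end{equation}
This also holds when $m+1=2^e$, since $0$ is admissible.

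\begin{theo}[Cadavid-Aguilar, Gonz\'alez and Guzm\'an-S\'aenz]\label{stability}
For all $s\geq2$ we have $G_s(m)\geq2^e-1$, with equality if $s\geq r(m)$.
Consequently
\[
sm-(2^e-1)\leq\TC_s(\RP^m)\leq sm\quad\text{for }s\geq r(m).
\]
\end{theo}

In \cite{CGG}, the eventual value of $G_s(m)$ is denoted by $G(m)$, and the least
$s\geq2$ from which the sequence is constant by $s(m)$. In that notation, the
theorem gives $G(m)=2^e-1$ and $s(m)\leq r(m)$.

\begin{proof}[Proof of Theorem~\ref{stability}]
For $q=2^e$ we have $q\lfloor m/q\rfloor=m-(q-1)$, so Theorem~\ref{rounding}
reads $\zcl_s(\RP^m)\leq sm-(q-1)$. This is the first assertion.

If $d_2,\ldots,d_s$ are admissible and have sum $D\leq m$, then
\begin{equation}\label{witness}
G_s(m)\leq m-D.
\end{equation}
Indeed, the non-zero monomial $x_1^Dx_2^m\cdots x_s^m$ occurs in
$\prod_{j=2}^s(x_1+x_j)^{m+d_j}$ with the odd coefficient
$\prod_{j=2}^s\binom{m+d_j}{d_j}$. For $s\geq r(m)$, take the $d_j$ to be the
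summands in (\ref{sum}), followed by zeros. Then (\ref{witness}) gives
$G_s(m)\leq2^e-1$. The bounds on $\TC_s$ follow from Proposition~\ref{bounds}.
\end{proof}

\section{Binary expansions and the exact gap}\label{secbinary}
The two estimates above meet for every $s$. For a power of two $q$, put
\[
z_q=q-1-(m\bmod q).
\]
This is the sum of the powers of $2$ below $q$ that are absent from the binary
expansion of $m$. The next result is due to Davis \cite{Dav}, in the equivalent
form described in Remark~\ref{davisform}. The idea of splitting admissible
numbers into a multiset of powers of $2$ is also his \cite[Section~2]{Dav}.

\begin{theo}[Davis]\label{exact}
For all $s\geq2$,
\[
G_s(m)=\max_q\,(q-1-sz_q),
\]
where $q$ runs over the powers of $2$. The maximum is attained at some
$q\leq2^k$.
\end{theo}

\begin{proof}
Since $q\lfloor m/q\rfloor=m-(q-1-z_q)$, Theorem~\ref{rounding} says that
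$G_s(m)\geq q-1-sz_q$ for every $q$.

Conversely, take $s-1$ coins of each value $2^i\leq2^k$ that is absent from $m$.
Pay towards a debt of $m$, going through the coins from largest to smallest and
using each one unless it would overpay. The coins of value $2^k$ are not used;
let $q$ be the least value of an unused coin. Once the coins of value at least
$q$ have been considered, the debt lies in $[0,q)$ and is congruent to $m$
modulo $q$, so it equals $q-1-z_q$. All the smaller coins are then used, and they
are worth $(s-1)z_q$. The final debt is therefore $q-1-sz_q$.

Deal the used coins into $s-1$ possibly empty piles, with no value repeated in a
pile. The totals of the piles are admissible, so (\ref{witness}) gives
$G_s(m)\leq q-1-sz_q$.
\end{proof}

This locates the exact point of stabilization (compare \cite[Section~3]{Dav}).

\begin{corollary}\label{threshold}
The number $s(m)$ is the least integer $s\geq2$ such that $sz_q\geq q-2^e$ for
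all powers of two $q\leq2^k$.
\end{corollary}

\begin{proof}
By Theorems~\ref{stability} and~\ref{exact}, these inequalities hold exactly
when $G_s(m)=2^e-1$. They persist as $s$ increases.
\end{proof}

\begin{remark}\label{davisform}
In \cite[Theorem~1.2]{Dav}, where $s\geq3$, the maximum is taken only over
$q=2^e$ and those $q\geq4$ for which the binary digits of $m$ in the places
$q,q/2,q/4$ read $011$. To recover this form, put $f(q)=q-1-sz_q$. Then
$f(2q)-f(q)$ equals $q$ if $q$ occurs in $m$, and $(1-s)q$ otherwise. Let $q$ be
the least power of $2$ maximizing $f$. Then $q$ is absent from $m$, while $q/2$
occurs in $m$ if $q\geq2$. If $q\leq2$, this forces $q=2^e$. If $q\geq4$, then
$q/4$ occurs as well, since otherwise $f(q)-f(q/4)=(3-s)q/4\leq0$.
\end{remark}

\begin{remark}
It was conjectured in \cite{CGG} that $s(m)=r(m)$, but Davis
\cite[Section~3]{Dav} found that $s(50)=5$ and $r(50)=7$. The two greedy
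procedures show where the difference arises. Definition~\ref{defr} subtracts
whole admissible numbers, and finds $50=13+13+13+9+1+1$. The proof of
Theorem~\ref{exact} subtracts one binary digit at a time, and for $s=5$ finds
$50=13+13+12+12$.
\end{remark}

\section{Below the stable range: an example}\label{secexample}
The family $m=3\cdot2^a$, $a\geq1$, is studied in \cite[Section~5]{CGG} in
connection with the immersion problem. Here $e=0$ and $k=a+2$. We have $z_q=q-1$
for $q\leq2^a$, and $z_q=2^a-1$ for $q=2^{a+1},2^{a+2}$. Theorem~\ref{exact}
therefore gives, in agreement with \cite[Section~3]{Dav},
\[
G_s(3\cdot2^a)=\max\{0,\;2^{a+2}-1-s(2^a-1)\}.
\]
Thus $s(6)=7$. For $a\geq2$, the gaps at $s=2,3,4$ are $2^{a+1}+1$, $2^a+2$ and
$3$, and $\TC_s(\RP^m)=sm$ for all $s\geq5$. In particular, the non-immersion
bound $\TC_2(\RP^m)\geq2m-3a$ proposed for $a\geq2$ in
\cite[Conjecture~5.3]{CGG} is beyond the reach of the mod~2 zero-divisor
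cup-length, and we make no claim about it.

\end{document}
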